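\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of uniform regularity for the compressible Navier--Stokes equations with general Navier-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
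\maketitle

\begin{abstract}
Wang, Xin and Yong proved that the isentropic compressible Navier--Stokes equations with general Navier-slip boundary conditions in a bounded three-dimensional domain have a strong solution on a time interval independent of the viscosity, with uniform conormal and Lipschitz bounds and a uniform bound on the Laplacian of the pressure. We give a short proof of this theorem, with all of its estimates and with the same regularity of the boundary. After one conormal energy inequality, the remaining bounds come from a damped transport equation and from a convection--diffusion equation with Dirichlet condition. No Green function and no separate energy estimate for the divergence are needed. The proof requires five conormal derivatives instead of six.

\medskip
\noindent AMS: 35Q35, 35B65, 76N10
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\mathbb R^3$ be a bounded domain with outward unit normal $n$. We study the isentropic compressible Navier--Stokes system
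\begin{equation}\label{NS}
\rho_t+\dv(\rho u)=0,\qquad \rho D_tu+\nabla p=\ep Lu,\qquad x\in\Om,\ t>0,
\end{equation}
where $D_t=\pa_t+u\cdot\nabla$, $Lu=\mu\Delta u+(\mu+\lambda)\nabla\dv u$ and $p=\rho^\gamma$. Here $\gamma>1$, $\mu>0$ and $2\mu+3\lambda>0$ are fixed, and $\ep\in(0,1]$ is the inverse Reynolds number. The boundary condition is the general Navier-slip condition
\begin{equation}\label{BC}
u\cdot n=0,\qquad (Su\,n)_\tau=-(Au)_\tau\qquad\text{on }\pa\Om,
\end{equation}
where $Su=\frac12(\nabla u+\nabla u^t)$, $A$ is a given symmetric matrix, and $\tau$ marks the tangential part. The question is whether the solution exists, and remains bounded, on a time interval that does not shrink as $\ep\to0$.

For incompressible flow, Xiao and Xin \cite{XX} obtained uniform $H^3$ bounds for flat boundaries and a special slip condition. In general there is a boundary layer of amplitude $\sqrt\ep$, described by Iftimie and Sueur \cite{IS}, and only one normal derivative of $u$ can be expected to stay bounded. Masmoudi and Rousset \cite{MR} proved uniform bounds of this kind in conormal Sobolev spaces. Ayd\i n and Kukavica \cite{AK} lowered the regularity required in the half-space.

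For compressible flow, the boundary layer was constructed by Wang and Williams \cite{WW}, and Paddick \cite{Pa} proved uniform conormal estimates in the half-space. Wang, Xin and Yong \cite{WXY} treated curved domains and obtained stronger estimates. In particular they bounded $\Delta p$, which shows that the layer in the density is weaker than the layer in the velocity. Their scheme has been carried over to heat-conducting fluids \cite{Wa} and, recently, to the Navier--Stokes--Poisson system \cite{LW}. Estimates uniform in the Mach number are given in \cite{MRS,Su}. Our purpose is to give a simpler proof of the main theorem of \cite{WXY}.

\medskip
Let $\Om$ be of class $C^{m+2}$. Fix $d\in C^{m+2}(\bar\Om)$, positive in $\Om$ and equal near $\pa\Om$ to the distance from $\pa\Om$. Extend the normal by $n=-\nabla d$, and put $\pa_n=n\cdot\nabla$. We use the globally defined conormal fields
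\[
Z_0=\pa_t,\qquad (Z_1,Z_2,Z_3)=n\times\nabla,\qquad (Z_4,Z_5,Z_6)=d\,\nabla .
\]
If $\alpha$ is a word of length $|\alpha|$ in the letters $0,\dots,6$, then $Z^\alpha$ is the corresponding product. Write $\|\cdot\|$ for the norm of $L^2(\Om)$ and, at a fixed time,
\[
\|f\|_{k,q}=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^q(\Om)},\qquad \|f\|_k=\|f\|_{k,2},\qquad
\|f\|_k'=\sum_{|\alpha|\le k,\ Z^\alpha\ne\pa_t^k}\|Z^\alpha f\| .
\]
The norm of $H^k_{co}$ is defined like $\|\cdot\|_k$ without the letter $0$, so that $\|f\|'_k$ is equivalent to $\sum_{j<k}\|\pa_t^jf\|_{H^{k-j}_{co}}$. The norms $\|\cdot\|_k$ and $\|\cdot\|_{k,\infty}$ are equivalent to those called $\mathcal H^k$ and $\mathcal H^{k,\infty}$ in \cite{WXY}. With $U=(p,u)$, set
\begin{align*}
E(t)&=\|U\|_m+\|\nabla u\|_{m-1}+\|\nabla p\|'_{m-1}+\|\Delta p\|_1+\|\nabla u\|_{1,\infty}
+\sqrt\ep\,\|\nabla p\|_{m-1}+\sqrt\ep\,\|\Delta p\|_2,\\
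\cD(t)&=\|\nabla p\|_{m-1}+\|\Delta p\|_2+\sqrt\ep\,\|\nabla u\|_m+\sqrt\ep\,\|\nabla^2u\|'_{m-1}+\ep\|\nabla^2u\|_{m-1},\\
\cN(T)&=\sup_{0\le t\le T}E(t)+\|\cD\|_{L^2(0,T)} .
\end{align*}

The initial data are those of \cite{WXY}. Their time derivatives are computed from \eqref{NS}. Let $X^{\ep,m}_{ap}$ be the set of $(p_0,u_0)\in C^{2m}(\bar\Om)$, $p_0>0$, for which $\pa_t^ku(0)$ satisfies \eqref{BC} for $0\le k\le m-1$. Let $X^{\ep,m}_{NS}$ be its closure in the norm $E(0)$, differences being taken of the data and of their time derivatives.

\begin{theorem}[Uniform Regularity]\label{main}
Let $m\ge5$, let $\Om$ be of class $C^{m+2}$, and let $A\in C^{m+1}(\pa\Om)$. Given $C_0,M_0>0$, there are $T_0,C_1>0$, independent of $\ep\in(0,1]$, with the following property. If $(p_0,u_0)\in X^{\ep,m}_{NS}$ satisfies
\[
1/C_0\le\rho_0\le C_0,\qquad E(0)\le M_0,
\]
then \eqref{NS}--\eqref{BC} has a unique solution on $[0,T_0]$ with these data, and
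\begin{equation}\label{bound}
\cN(T_0)\le C_1,\qquad \frac1{2C_0}\le\rho\le2C_0 .
\end{equation}
Uniqueness holds among solutions that are Lipschitz in $(t,x)$, have density bounded away from zero, and satisfy $u\in L^2(0,T_0;H^2)$.
\end{theorem}

\begin{remark}
For $m\ge6$ this is Theorem 1.1 of \cite{WXY}: the square of $\cN(T_0)$ is equivalent to the whole left-hand side of the estimate stated there. The other theorems of \cite{WXY}, on flat boundaries and on rates of convergence, take this theorem as their starting point and are not revisited here.
\end{remark}

Let us describe the proof. The argument of \cite{WXY} combines a conormal energy estimate, a second hierarchy of energy estimates for $(\dv u,\nabla p)$, an energy estimate for the vorticity, an $L^\infty$ estimate based on a Fokker--Planck kernel in geodesic coordinates, and an estimate for $\Delta p$. These are coupled through boundary integrals and small parameters. We assume $\cN(T)\le M$ and choose $T$ small in terms of $M$. The estimates can then be proved one after another, with nothing to absorb between them. Four observations make each of them short.
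\begin{enumerate}
\item Apart from terms with a factor $\ep$, every product contains a factor with $m-3$ bounded conormal derivatives. The Leibniz rule at a fixed time, with one $L^4$ inequality, therefore handles all nonlinear terms.
\item Lie derivatives preserve the weak form of the momentum equation, so the conormal energy estimate has no boundary terms.
\item The function $\pa_np$ solves a damped transport equation, and so does the normal viscous force $\pa_np+n\cdot\rho D_tu$, with a source smaller by a factor $\sqrt\ep$. This replaces the second hierarchy. The same lemma bounds $\Delta p$.
\item The commutator of $\ep\Delta$ with a conormal field is bounded by means of the equation itself. One computation then gives both the $L^2$ and the $L^\infty$ estimate of the vorticity, the latter by the scalar maximum principle.
\end{enumerate}

Several ingredients are taken from earlier work. The conormal framework, the use of Hardy's inequality, and the reduction to a vorticity unknown that vanishes on $\pa\Om$ come from \cite{MR}. The form of that unknown and the equation for $\Delta p$ are essentially those of \cite{WXY}. The damped equation for the normal derivative of the density goes back to Matsumura and Nishida \cite{MN}; see also \cite{MRS}. The closest method is Paddick's \cite{Pa}. In the half-space and for $m\ge7$, he uses this damped equation, uses a maximum principle for the Lipschitz bound, and removes second normal derivatives by means of the equations. His theorem does not contain the bounds on $\Delta p$, the bounds on $\|\nabla p\|'_{m-1}$ and $\|\dv u\|_{m-1}$ uniformly in time, or the full bound on $\sqrt\ep\,\nabla^2u$. Estimating the viscous force in place of the pressure gradient is in the spirit of Hoff \cite{Ho}, and commuting with Lie derivatives is a standard device.

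Section 2 collects linear identities and inequalities. Section 3 proves the a priori estimates, and Section 4 proves Theorem \ref{main}. The Appendix contains the local theory for fixed $\ep$.

\section{Preliminaries}

We write $\omega=\nabla\times u$, $\nu=2\mu+\lambda$, and $Zf$ for the family $(Z_jf)_{0\le j\le6}$. The symbol $\ell(\cdots)$ denotes a linear combination of the components of its arguments, with time-independent coefficients in $C^m(\bar\Om)$.

Every vector $v$ satisfies
\begin{equation}\label{vec}
v=n(n\cdot v)-n\times(n\times v)+(1-|n|^2)v,
\end{equation}
and $1-|n|^2$ vanishes near $\pa\Om$. Hence
\begin{equation}\label{grad}
\nabla=n\,\pa_n+\sum_{j=1}^6\xi_jZ_j,\qquad \xi_j\in C^{m+1}(\bar\Om).
\end{equation}
If $X$ is a vector field tangent to $\pa\Om$, this gives
\begin{equation}\label{tang}
X\cdot\nabla=\frac{X\cdot n}{d}\,d\pa_n+\sum_{j=1}^6(X\cdot\xi_j)Z_j,\qquad d\pa_n=\sum_{i=1}^3n_iZ_{3+i}.
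\end{equation}
Thus the $Z_j$ generate the tangent fields, with the loss of one derivative on the coefficients. This proves the equivalence of norms stated above, and shows that $[Z_i,Z_j]$ is a combination of the $Z_k$ with $C^{m-1}$ coefficients. For $|\alpha|\le m$, the commutator $[Z^\alpha,\nabla]f$ is a combination with bounded coefficients of $Z^\beta\nabla f$, where $\beta$ is a proper subword of $\alpha$. Likewise $[Z^\alpha,\Delta]f$ is a combination of such terms $Z^\beta\nabla f$ and $Z^\beta\nabla^2f$. We use these facts without comment.

\begin{lemma}
For any function $f$ and any vector field $u$,
\begin{align}
\nabla^2f&=(n\otimes n)\Delta f+\ell(Z\nabla f),& \nabla^2u&=\ell(Lu,Z\nabla u),\label{id1}\\
\nabla(u\cdot n)&=\ell(\dv u,u,Zu),& \nabla u&=\ell(\dv u,n\times\omega,Zu),\label{id2}\\
n\cdot Lu&=\nu\,\pa_n\dv u+\ell(Z\nabla u),& \nabla^2u&=\ell\big(n\cdot Lu,\nabla(n\times\omega),Z\nabla u,\nabla u\big).\label{id3}
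\end{align}
\end{lemma}

\begin{proof}
Using \eqref{grad} twice, $\pa_i\pa_jf=n_in_jn_kn_l\pa_k\pa_lf+\ell(Z\nabla f)$. Taking the trace gives the first identity in \eqref{id1}. It follows that
\[
Lu=\big(\mu I+(\mu+\lambda)n\otimes n\big)\Delta u+\ell(Z\nabla u).
\]
The matrix is invertible since $\mu+\lambda>0$, which gives the second identity.

By \eqref{grad}, $\dv u=n\cdot\pa_nu+\ell(Zu)$ and $\omega=n\times\pa_nu+\ell(Zu)$. With \eqref{vec} for $v=\pa_nu$ this proves \eqref{id2}, the second identity having $C^{m+1}$ coefficients.

Finally, $Lu=\nu\nabla\dv u-\mu\nabla\times\omega$ and $n\cdot\nabla\times\omega=\sum_{i=1}^3Z_i\omega_i$. This is the first identity in \eqref{id3}. For the second, differentiate \eqref{id2} and apply \eqref{grad} to $\nabla\dv u$.
\end{proof}

\begin{lemma}
Let $k\le m-1$ and $1<q\le\infty$. Then
\begin{align}
\|f\|_{L^\infty}&\le C\big(\|f\|_{H^{3-i}_{co}}+\|\nabla f\|_{H^i_{co}}\big),&& i=0,1,\label{emb}\\
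\|Z_jf\|_{L^4}^2&\le C\|f\|_{L^\infty}\|f\|_{H^2_{co}},&& 1\le j\le6,\label{L4}\\
\|f/d\|_{k,q}&\le C\|\nabla f\|_{k,q},&& \text{if }f=0\text{ on }\pa\Om,\label{hardy}\\
\|Z^\beta g\,Z^{\beta'}f\|&\le\|g\|_{m-3,\infty}\|f\|_k+\|g\|_k\|f\|_{1,\infty},&& |\beta|+|\beta'|\le k.\label{prod}
\end{align}
\end{lemma}

\begin{proof}
In the interior, \eqref{emb} follows from $H^2\subset L^\infty$. In a boundary chart $(y,z)$, after a cutoff, it follows from $H^{3/2}(\mathbb R^2)\subset L^\infty$ and
\[
\sup_z\|f\|_{H^{3/2}_y}^2\le2\int\|\pa_zf\|_{H^i_y}\|f\|_{H^{3-i}_y}\,dz .
\]
For \eqref{L4}, integrate by parts once in $\int(Z_jf)^3Z_jf$; there is no boundary term.

Since $Z_jd/d\in C^{m+1}$, we have
\begin{equation}\label{overd}
d\,|Z^\alpha(f/d)|\le C\sum_{|\beta|\le|\alpha|}|Z^\beta f| .
\end{equation}
Each $Z^\beta f$ vanishes on $\pa\Om$, so \eqref{hardy} follows from Hardy's inequality $\|h/d\|_{L^q}\le C\|\nabla h\|_{L^q}$. In \eqref{prod}, either $|\beta|\le m-3$ or $|\beta'|\le1$.
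\end{proof}

Let $V=\{\phi\in H^1(\Om)^3:\phi\cdot n=0\text{ on }\pa\Om\}$ and $\Sigma v=2\mu Sv+\lambda(\dv v)I$. Extend $A$ to $C^{m+1}(\bar\Om)$. The momentum equation and the second condition in \eqref{BC} have the weak form
\begin{equation}\label{weak}
\int(\rho D_tu\cdot\phi-p\dv\phi)+\ep\,a(u,\phi)=0\quad(\phi\in V),\qquad
a(u,\phi)=\int\Sigma u:\nabla\phi+2\mu\int_{\pa\Om}Au\cdot\phi .
\end{equation}
By Korn's inequality and the trace inequality, both $\int\Sigma v:\nabla v$ and $a(v,v)$ are at least $c\|\nabla v\|^2-C\|v\|^2$.

\begin{lemma}\label{lie}
Let $\alpha$ be a word without the letter $0$, with $|\alpha|\le m$. Suppose that a vector $f$, a matrix $F$ and a scalar $q$ belong to $H^{|\alpha|}(\Om)$ and satisfy
\begin{equation}\label{bal}
\int(f\cdot\phi+F:\nabla\phi-q\dv\phi)=0\qquad\text{for all }\phi\in V .
\end{equation}
Then \eqref{bal} also holds for a triple $(Z^\alpha f+f',\,Z^\alpha F+F',\,Z^\alpha q)$, where $f'$ and $F'$ are combinations with bounded coefficients of $Z^\beta f$ and $Z^\beta F$, $|\beta|<|\alpha|$. The matrix $F'$ does not involve $f$.
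\end{lemma}

\begin{proof}
Let $Z_j=z\cdot\nabla$. For $\phi$ in the dense subspace $V\cap C^2(\bar\Om)$, put
\[
\psi=z\cdot\nabla\phi-\phi\cdot\nabla z+(\dv z)\phi .
\]
The bracket of two tangent fields is tangent, so $\psi\in V$. Moreover $\dv\psi=\dv(z\dv\phi)$. Insert $\psi$ in \eqref{bal} and move $z\cdot\nabla+\dv z$ onto $f$, $F$ and $q$, which produces no boundary term. We obtain \eqref{bal} for
\[
(Z_jf+c_1f+c_2F,\ Z_jF+c_1'F,\ Z_jq),
\]
where $c_1,c_1'$ are linear in $\nabla z$ and $c_2$ is linear in $\nabla^2z$. Since $z\in C^{m+1}$, this can be repeated $m$ times.
\end{proof}

We work with solutions in the class $\cS_T$ defined by $p>0$ and
\[
\pa_t^kU\in C([0,T];H^{m-k}),\quad \pa_t^ku\in L^2(0,T;H^{m+1-k}\cap V)\quad(0\le k\le m),\quad \pa_t^{m+1}u\in L^2(0,T;V').
\]
In this class $\cN$ is finite and continuous, and the flow of $u$ is bi-Lipschitz and preserves $\Om$. Passing to Lagrangian coordinates shows that
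\begin{equation}\label{ren}
\frac{d}{dt}\int\Phi h^2=2\int\Phi hD_th+\int(D_t\Phi+\Phi\dv u)h^2
\end{equation}
whenever $\Phi$ is Lipschitz, $h\in C([0,T];L^2)$ and $D_th\in L^2(0,T;L^2)$.

The next proposition concerns a fixed $\ep$ and asserts no uniformity. It is proved in the Appendix.

\begin{proposition}\label{local}
{\rm(i)} Data in $X^{\ep,m}_{ap}$ generate a solution in $\cS_T$ for some $T>0$.

{\rm(ii)} Suppose a solution belongs to $\cS_T$ for all $T<T^*<\infty$, its density is bounded away from zero, and $\sup_{T<T^*}\cN(T)<\infty$. Then it extends to a solution in $\cS_{T'}$ for some $T'>T^*$.
\end{proposition}

\section{A Priori Estimates}

\begin{theorem}[A Priori Estimates]\label{apriori}
Given $C_0$ and $M_0$, there is $C_*\ge M_0$ such that for every $M$ there is $T_M\in(0,1]$ with the following property. Let $\ep\in(0,1]$ and $T\le T_M$, and let $U\in\cS_T$ solve \eqref{NS}--\eqref{BC} with
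\[
\frac{2}{3C_0}\le\rho(0)\le\frac{3C_0}{2},\qquad E(0)\le M_0,\qquad \cN(T)\le M .
\]
Then $1/(2C_0)\le\rho\le2C_0$ on $[0,T]$, and $\cN(T)\le C_*$.
\end{theorem}

The bounds on $\rho$ hold for small $T_M$ because $|D_t\ln\rho|=|\dv u|\le CM$. In this section $C$ is independent of $M$, while $C_M$ may depend on $M$. Neither depends on $\ep$ or $T$. Put
\[
K(t)=1+\|\nabla p\|_{m-1},\qquad\text{so that}\qquad K\le1+\cD,\quad \sqrt\ep\,K\le1+M .
\]
We decrease $T_M$ finitely many times so that, for each constant $C_M$ that occurs,
\begin{equation}\label{small}
\int_0^TC_M(1+\cD)\,dt\le1,\qquad \ep\int_0^TC_MK^2\,dt\le1 .
\end{equation}
With $\kappa=1/(\gamma p)$, the continuity equation reads
\begin{equation}\label{cont}
\kappa D_tp+\dv u=0 .
\end{equation}

\subsection{Estimates of the Nonlinear Terms}

We sort functions into a good class and a rough class:
\begin{align*}
g\in\cG&\quad\text{means}\quad \|g\|_{m-1}+\|g\|_{m-3,\infty}\le C_M,\\
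f\in\cR&\quad\text{means}\quad \|f\|_{m-2}+\|f\|_{1,\infty}\le C_M\ \text{ and }\ \|f\|_{m-1}\le C_MK .
\end{align*}
By \eqref{prod}, we have $\cG\subset\cR$, $\cG\cdot\cG\subset\cG$ and $\cG\cdot\cR\subset\cR$. Fixed functions in $H^{m-1}(\Om)\subset C^{m-3}(\bar\Om)$ belong to $\cG$. The letter $\Phi$ stands for any fixed smooth function of $p$, such as $\rho$ or $\kappa$.

\begin{lemma}\label{classes}
We have
\[
U,\ ZU,\ \Phi,\ Z\Phi,\ \dv u,\ D_tU\in\cG,\qquad \nabla U,\ \pa_iu\cdot\nabla U\in\cR .
\]
Moreover $D_t=\sum_{j=0}^6b_jZ_j$, where $b_0=1$, $b_j\in\cG$ and $\|b_j\|_{m-2,4}\le C_MK$.
\end{lemma}

\begin{proof}
By \eqref{emb} and \eqref{id1}, and since $m\ge5$,
\begin{equation}\label{sup}
\|U\|_{m-2,\infty}\le C\big(\|U\|_m+\|\nabla U\|'_{m-1}\big)\le CM,\qquad
\|\nabla p\|_{1,\infty}\le C\big(\|\nabla p\|_4'+\|\Delta p\|_1\big)\le CM .
\end{equation}
This and the chain rule give the assertions on $U,ZU,\Phi,Z\Phi,\nabla U$, and also $\|\Phi\|_{m-2,\infty}\le C_M$.

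Let $\theta=u\cdot n/d$, and define $b_j$ by \eqref{tang} with $X=u$. By \eqref{hardy} and \eqref{id2},
\begin{equation}\label{theta}
\|\theta\|_{k,q}\le C\big(\|\dv u\|_{k,q}+\|u\|_{k+1,q}\big),\qquad k\le m-1 .
\end{equation}
In particular $\|\theta\|_{m-1}\le C_M$. Next apply $Z^\alpha$, $|\alpha|\le k\le m-2$, to
\[
\dv u=-\kappa\Big(\pa_tp+\sum_j(u\cdot\xi_j)Z_jp+\theta\,d\pa_np\Big).
\]
The term in which $k$ derivatives fall on $\theta$ is bounded pointwise by $C\|u\|_{k,\infty}|\nabla p|\le C_M$, because of \eqref{overd}. Therefore
\[
\|\dv u\|_{k,q}\le C_M\big(1+\|\theta\|_{k-1,\infty}\big)\big(1+\|p\|_{k+1,q}\big),
\]
where $\theta$ is absent if $k=0$. Alternate this inequality with \eqref{theta}, taking $q=\infty$ and $k=0,\dots,m-3$. We find $\dv u,\theta\in\cG$. One more step, with $k=m-2$ and $q=4$, gives
\[
\|\theta\|_{m-2,4}\le C_M(1+\|U\|_{m-1,4})\le C_MK,
\]
since $H^1\subset L^4$. This proves the assertions on $b_j$, and hence $D_tU\in\cG$.

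Finally,
\[
\pa_iu\cdot\nabla U=(n\cdot\pa_iu)\,\pa_nU+\sum_j(\xi_j\cdot\pa_iu)Z_jU .
\]
By \eqref{id2}, $n\cdot\pa_iu\in\cG$. So every term lies in $\cG\cdot\cR$.
\end{proof}

\begin{lemma}
For $f\in\cR$,
\begin{align}
\|[Z^\alpha,\Phi D_t]U\|&\le C_MK,&&|\alpha|\le m,\label{com1}\\
\|[Z^\alpha,\Phi D_t]f\|+\|\Phi D_tf\|_{m-2}&\le C_MK,&&|\alpha|\le m-1,\label{com2}\\
\|[Z^\alpha,\Phi D_t]f\|_{L^\infty}+\|\Phi D_tf\|_{L^\infty}&\le C_M,&&|\alpha|\le1.\label{com3}
\end{align}
\end{lemma}

\begin{proof}
The commutator in \eqref{com1} consists of $\Phi u\cdot[Z^\alpha,\nabla]U$ and of terms $Z^\beta g\,Z^{\beta'}h$ with $|\beta|+|\beta'|\le m-1$. Here $g\in\cG$ is a component of $Z\Phi$ or $Z(\Phi u)$, and $h\in\cR$ is a component of $\pa_tU$ or $\nabla U$. So \eqref{prod} applies.

For the other bounds write $\Phi D_t=\sum c_jZ_j$ with $c_j=\Phi b_j\in\cG$. The commutator consists of $c_j[Z^\alpha,Z_j]f$ and of terms
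\[
Z^\beta c_j\,Z^{\beta'}Z_jf,\qquad |\beta|\ge1,\quad |\beta|+|\beta'|=|\alpha| .
\]
This gives \eqref{com3}. In \eqref{com2}, one of the two factors is bounded in $L^\infty$ unless $|\beta|=m-2$, $|\beta'|=1$ and $j\ne0$. In that case $\|Z^\beta c_j\|_{L^4}\le C_MK$, while \eqref{L4} gives
\[
\|Z^{\beta'}Z_jf\|_{L^4}\le C\big(\|f\|_{1,\infty}+\|f\|_3\big)\le C_M .
\]
The bound on $\|\Phi D_tf\|_{m-2}$ follows from the commutator bound and $\|\Phi D_tZ^\alpha f\|\le C_M\|f\|_{m-1}$ for $|\alpha|\le m-2$.
\end{proof}

\begin{lemma}
We have
\begin{gather}
\ep\|\nabla^2u\|_{m-2}+\ep\|\nabla u\|_{2,\infty}+\ep\|\nabla^2u\|_{1,\infty}\le C_M,\label{visc1}\\
\ep\|\nabla^2u\|_{m-1}\le C_M+C\|\nabla p\|_{m-1}+C\ep\|\nabla u\|_m .\label{visc2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{id1} and the momentum equation, $\ep\nabla^2u=\ell(\rho D_tu,\nabla p,\ep Z\nabla u)$. This gives \eqref{visc2} and the first bound in \eqref{visc1}. The second bound follows from $\|\nabla u\|_{2,\infty}\le C(\|\nabla u\|_4+\|\nabla^2u\|_3)$, a case of \eqref{emb}. The same identity then gives the third.
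\end{proof}

These three lemmas use only the bounds on $\rho$ and $E(t)\le M$ at the time considered. Hence at $t=0$ they hold with $C$ in place of $C_M$. By \eqref{small}, a quantity that is at most $C$ at $t=0$, and whose time derivative is at most $C_M(1+\cD)$, stays at most $C$. This observation, together with \eqref{hardy} for the last term, gives
\begin{equation}\label{free}
\|u\|_{m-1}+\|u\|_{2,\infty}+\|\nabla u\|_{L^\infty}+\|\dv u\|_{1,\infty}+\|\Delta p\|_1+\sum_j\|b_j\|_{L^\infty}\le C .
\end{equation}

\subsection{Conormal Energy Estimates}

\begin{lemma}\label{energy}
$\displaystyle\sup_{[0,T]}\|U\|_m^2+\ep\int_0^T\|\nabla u\|_m^2\,dt\le C$.
\end{lemma}

\begin{proof}
By the divergence theorem, \eqref{weak} is \eqref{bal} with
\[
f=\rho D_tu+2\mu\ep\dv(Au\otimes n),\qquad F=\ep(\Sigma u+2\mu Au\otimes n),\qquad q=p .
\]
Let $|\alpha|\le m$. Apply the time derivatives in $Z^\alpha$, then Lemma \ref{lie} for the other letters, and then \eqref{com1}. For almost every $t$ and all $\phi\in V$ we obtain
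\begin{equation}\label{weaka}
\int\big(\rho D_tZ^\alpha u\cdot\phi+\ep\,\Sigma Z^\alpha u:\nabla\phi-Z^\alpha p\,\dv\phi\big)\le C_M(1+\cD)\|\phi\|+C_M\ep\|\nabla\phi\| .
\end{equation}
If $Z^\alpha=\pa_t^m$, the first term is a pairing of $V'$ with $V$. Otherwise $D_tZ^\alpha u\in L^2$.

Take $\phi=v$, where
\[
v=Z^\alpha u+n\big(Z^\alpha(n\cdot u)-n\cdot Z^\alpha u\big).
\]
On $\pa\Om$ we have $v\cdot n=Z^\alpha(n\cdot u)=0$, so $v\in V$. The difference $r=v-Z^\alpha u$ is a combination of $Z^\beta u$, $|\beta|\le m-1$, with $C^1$ coefficients. Hence $\|r\|\le C$ by \eqref{free}, and $\|\nabla r\|+\|D_tr\|\le C_M$. It follows that $\|\dv v-Z^\alpha\dv u\|\le C_M$. By \eqref{cont} and \eqref{com1},
\[
\|\dv v+\kappa D_tZ^\alpha p\|\le C_MK .
\]
Also $\|v\|+\|Z^\alpha p\|\le C_M$ and $\ep\|\nabla v\|\le C_M(1+\cD)$. So \eqref{weaka}, \eqref{ren} and Korn's inequality give
\[
\frac{d}{dt}\int\big(\rho|v|^2+\kappa|Z^\alpha p|^2\big)+c\,\ep\|\nabla v\|^2\le C_M(1+\cD).
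\]
Integrate, use \eqref{small} and the bounds on $r$, and sum over $\alpha$.
\end{proof}

\subsection{Estimates for $\dv u$ and $\nabla p$}

The divergence needs no energy estimate of its own.

\begin{lemma}\label{alg}
We have $\|\dv u\|_{m-1}+\|\rho D_tu\|_{m-1}\le C$ and $\|\rho D_tu\|_m'\le C\|\nabla u\|_m+C_MK$.
\end{lemma}

\begin{proof}
For $|\alpha|\le m-1$, write $Z^\alpha(\Phi D_tU)=\Phi D_tZ^\alpha U+\Gamma$. The first term has norm at most $C\|U\|_m\le C$, by \eqref{free} and Lemma \ref{energy}. Lemma \ref{classes} at $t=0$ gives $\|\Gamma(0)\|\le C$. Moreover
\[
\pa_t\Gamma=[\pa_tZ^\alpha,\Phi D_t]U-[\pa_t,\Phi D_t]Z^\alpha U
\]
has norm at most $C_MK$ by \eqref{com1}. Hence $\|\Gamma(t)\|\le C$. Taking $\Phi=\rho$ and $\Phi=\kappa$, and recalling \eqref{cont}, proves the first claim.

Now let $|\alpha|\le m$ and $Z^\alpha\ne\pa_t^m$. Then $\pa_tZ^\alpha$ has length at most $m$ or contains a spatial field. Therefore $\|\rho D_tZ^\alpha u\|\le C\|\nabla u\|_m+C_M$, and \eqref{com1} gives the second claim.
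\end{proof}

All the remaining bounds on the pressure come from the next lemma.

\begin{lemma}\label{damp}
Let $h\in C([0,T];L^2)$ and $s\in L^2(0,T;L^2)$ satisfy $\nu\ep\kappa D_th+h=s$. Then
\[
\ep\sup_{[0,T]}\|h\|^2+\int_0^T\|h\|^2\,dt\le C\ep\|h(0)\|^2+C\int_0^T\|s\|^2\,dt .
\]
\end{lemma}

\begin{proof}
By \eqref{ren},
\[
\nu\ep\frac{d}{dt}\int\kappa h^2+\|h\|^2\le\|s\|^2+C_M\,\nu\ep\int\kappa h^2 .
\]
Apply Gronwall's inequality with $C_MT\le1$.
\end{proof}

\begin{lemma}\label{press}
We have
\[
\sup_{[0,T]}\big(\|\nabla p\|'_{m-1}+\sqrt\ep\,\|\nabla p\|_{m-1}\big)
+\int_0^T\Big(\|\nabla p\|_{m-1}^2+\ep\big(\|n\cdot Lu\|'_{m-1}\big)^2\Big)dt\le C .
\]
\end{lemma}

\begin{proof}
Put $g=\pa_np\in\cR$ and $w=n\cdot\rho D_tu$, so that $g+w=\ep\,n\cdot Lu$. Applying $\pa_n$ to $D_tp+\gamma p\dv u=0$ gives
\[
D_tg+\gamma p\,\pa_n\dv u=(u\cdot\nabla n)\cdot\nabla p-\pa_nu\cdot\nabla p-\gamma g\dv u .
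\]
The right-hand side is in $\cR$ by Lemma \ref{classes}. Eliminating $\pa_n\dv u$ by \eqref{id3}, we get
\[
\nu\ep\kappa D_tg+g+w=\ep\big(R+\ell(Z\nabla u)\big),\qquad R\in\cR .
\]
For $|\alpha|\le m-1$, \eqref{com2} now yields
\begin{equation}\label{geq}
\nu\ep\kappa D_tZ^\alpha g+Z^\alpha g+Z^\alpha w=\ep r_\alpha,\qquad \|r_\alpha\|\le C_MK+C\|\nabla u\|_m .
\end{equation}
By \eqref{small} and Lemma \ref{energy}, $\ep\int_0^T\|r_\alpha\|^2\le C$. We read \eqref{geq} in two ways.

First apply Lemma \ref{damp} with $h=Z^\alpha g$ and $s=\ep r_\alpha-Z^\alpha w$. Since $\|w\|_{m-1}\le C$,
\[
\ep\sup\|g\|_{m-1}^2+\int_0^T\|g\|_{m-1}^2\,dt\le C .
\]

Next let $Z^\alpha\ne\pa_t^{m-1}$ and take $h=Z^\alpha(g+w)$. Then $\|h(0)\|\le C$ and
\[
\nu\ep\kappa D_th+h=\ep\big(r_\alpha+\nu\kappa D_tZ^\alpha w\big).
\]
By \eqref{free} and Lemma \ref{alg}, $\|D_tZ^\alpha w\|\le C\|w\|'_m$ obeys the same bound as $\|r_\alpha\|$. So $\int_0^T\|s\|^2\le C\ep$, and Lemma \ref{damp} gives
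\[
\sup\|h\|^2+\frac1\ep\int_0^T\|h\|^2\,dt\le C .
\]
Since $h=\ep Z^\alpha(n\cdot Lu)$, this is the required bound on $n\cdot Lu$. It also gives $\|g\|'_{m-1}\le C+\|w\|_{m-1}\le C$.

To pass from $g$ to $\nabla p$, use $\nabla p=ng+\ell(Zp)$ and Lemma \ref{energy}.
\end{proof}

\subsection{Normal Derivatives and $L^\infty$-Estimates}

\begin{lemma}\label{vort}
$\displaystyle\sup_{[0,T]}\big(\|n\times\omega\|_{m-1}+\|n\times\omega\|_{1,\infty}\big)+\ep\int_0^T\|\nabla(n\times\omega)\|_{m-1}^2\,dt\le C$.
\end{lemma}

\begin{proof}
On $\pa\Om$, tangential differentiation of $u\cdot n=0$ gives $2(Su\,n)_\tau=\omega\times n-2((\nabla n)u)_\tau$. So \eqref{BC} implies
\[
n\times\omega=Bu\quad\text{on }\pa\Om,\qquad B=2(I-n\otimes n)(A-\nabla n)\in C^m(\pa\Om).
\]
Extend $B$ harmonically to $\Om$. The solution of a Dirichlet problem in a $C^m$ domain, with data in $H^m(\Om)$, belongs to $H^m(\Om)$ \cite[Theorem 8.13]{GT}. Hence $\Delta B=0$ and $B,\nabla B\in\cG$. Put
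\[
\eta=n\times\omega-Bu,\qquad \cP=\rho D_t-\mu\ep\Delta .
\]
Then $\eta\in\cR$, $\|\eta\|_{m-1}\le C_M$, and $\eta=0$ on $\pa\Om$.

The curl of the momentum equation is
\[
\cP\omega=-\nabla\rho\times D_tu-\rho\big(\epsilon_{ijk}\,\pa_ju\cdot\nabla u_k\big)_i,
\]
which lies in $\cR$ by Lemma \ref{classes}. Furthermore,
\begin{align*}
\cP\eta={}&n\times\cP\omega+\rho(u\cdot\nabla n)\times\omega-\mu\ep\big(2\pa_jn\times\pa_j\omega+\Delta n\times\omega\big)\\
&-B(\rho D_tu-\mu\ep\Delta u)-\rho(u\cdot\nabla B)u+2\mu\ep\,\pa_jB\,\pa_ju .
\end{align*}
Thus $\cP\eta$ and $\ep\nabla\eta$ are sums of elements of $\cR$ and of $\cG\cdot\ep\nabla^2u$. By \eqref{prod}, \eqref{visc1} and $\ep\|\nabla^2u\|_{m-1}\le\cD$,
\[
\|(\cP\eta,\ep\nabla\eta)\|_{1,\infty}\le C_M,\qquad \|(\cP\eta,\ep\nabla\eta)\|_{m-1}\le C_M(1+\cD).
\]

By \eqref{id1} and the definition of $\cP$, we have $\ep\nabla^2\eta=\ell(\rho D_t\eta,\cP\eta,\ep Z\nabla\eta)$. With \eqref{com2} and \eqref{com3} this gives
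\[
\ep\|\nabla^2\eta\|_{L^\infty}\le C_M,\qquad \ep\|\nabla^2\eta\|_{m-2}\le C_M(1+\cD).
\]
We have now bounded every term on the right of
\[
\cP Z^\alpha\eta=Z^\alpha\cP\eta-[Z^\alpha,\rho D_t]\eta+\mu\ep[Z^\alpha,\Delta]\eta .
\]
The result is
\begin{equation}\label{Peta}
\|\cP Z^\alpha\eta\|\le C_M(1+\cD)\quad(|\alpha|\le m-1),\qquad \|\cP Z^\alpha\eta\|_{L^\infty}\le C_M\quad(|\alpha|\le1).
\end{equation}

For $|\alpha|\le m-1$, the function $h=Z^\alpha\eta$ lies in $L^2(0,T;H^1_0)\cap H^1(0,T;L^2)$. Testing with $h$ gives
\[
\frac12\frac{d}{dt}\int\rho|h|^2+\mu\ep\|\nabla h\|^2\le C_M(1+\cD).
\]
For $|\alpha|\le1$, the weak maximum principle for $\cP$, applied to each component, gives
\[
\|h(t)\|_{L^\infty}\le\|h(0)\|_{L^\infty}+C_Mt .
\]
By \eqref{small}, the estimate of the lemma holds for $\eta$. It also holds for $Bu$. Indeed, $\|Bu\|_{m-1}+\|Bu\|_{1,\infty}\le C$ by \eqref{prod} and \eqref{free}, and $\nabla(Bu)\in\cR$.
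\end{proof}

\subsection{Uniform Estimate for $\Delta p$}

\begin{lemma}\label{lap}
$\displaystyle\ep\sup_{[0,T]}\|\Delta p\|_2^2+\int_0^T\|\Delta p\|_2^2\,dt\le C$.
\end{lemma}

\begin{proof}
The divergence of the momentum equation is $\nu\ep\Delta\dv u=\Delta p+\dv(\rho D_tu)$. Combining it with the Laplacian of $D_tp+\gamma p\dv u=0$, we get
\[
\nu\ep\kappa D_t\Delta p+\Delta p=-\dv(\rho D_tu)-\nu\ep\kappa Q,
\]
where
\[
Q=\Delta u\cdot\nabla p+2\pa_iu\cdot\nabla\pa_ip+\gamma\Delta p\dv u+2\gamma\nabla p\cdot\nabla\dv u .
\]
By Lemma \ref{classes},
\[
\dv(\rho D_tu)=\nabla\rho\cdot D_tu+\rho\,\pa_iu\cdot\nabla u_i+\rho\sum_jb_jZ_j\dv u
\]
is bounded by $C_M$ in $\|\cdot\|_2$. By \eqref{id1}, $\|\nabla^2p\|+\ep\|\nabla^2p\|_2\le C_M$. Together with \eqref{visc1}, this gives
\[
\ep\|Q\|_2\le C\ep\big(\|\nabla^2u\|_{1,\infty}\|\nabla p\|_2+\|\nabla^2u\|_2\|\nabla p\|_{L^\infty}+\|\nabla u\|_{1,\infty}\|\nabla^2p\|_2+\|\nabla u\|_{2,\infty}\|\nabla^2p\|\big)\le C_M .
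\]
Since $\|\kappa b_j\|_{2,\infty}\le C_M$, we also have $\ep\|[Z^\alpha,\kappa D_t]\Delta p\|\le C_M\ep\|\Delta p\|_2\le C_M$ for $|\alpha|\le2$. So Lemma \ref{damp} applies to $h=Z^\alpha\Delta p$ with $\|s\|\le C_M$.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

The terms of $\cN(T)$ that involve $\|U\|_m$ or $\|\nabla u\|_m$ are bounded by Lemma \ref{energy}. Those that involve $\nabla p$ or $\Delta p$ are bounded by Lemmas \ref{press} and \ref{lap} and by \eqref{free}. From \eqref{id2}, Lemmas \ref{energy}, \ref{alg}, \ref{vort} and \eqref{free}, we get
\[
\|\nabla u\|_{m-1}+\|\nabla u\|_{1,\infty}\le C .
\]
From \eqref{id3}, \eqref{visc2} and Lemmas \ref{energy}, \ref{press}, \ref{vort}, we get
\[
\ep\int_0^T\big(\|\nabla^2u\|'_{m-1}\big)^2dt+\ep^2\int_0^T\|\nabla^2u\|_{m-1}^2\,dt\le C .
\]
Thus $\cN(T)\le C_*$ with $C_*$ independent of $M$. \qed

\section{Proof of Theorem \ref{main}: Uniform Regularity}

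\emph{Uniqueness.} Let $U$ and $\tilde U$ be two solutions in the stated class, and let $\delta U=U-\tilde U$. Then
\[
\kappa D_t\delta p+\dv\delta u=O(|\delta U|),\qquad \rho D_t\delta u+\nabla\delta p-\ep L\delta u=O(|\delta U|),
\]
and $\delta u$ satisfies \eqref{BC}. Hence
\[
\frac{d}{dt}\int\big(\kappa|\delta p|^2+\rho|\delta u|^2\big)+2\ep\,a(\delta u,\delta u)\le C\|\delta U\|^2 .
\]
If the data agree, Gronwall's inequality gives $\delta U=0$.

\emph{Existence.} Take data in $X^{\ep,m}_{ap}$ converging to $(p_0,u_0)$. By \eqref{emb} they converge uniformly. We may therefore assume that they satisfy $2/(3C_0)\le\rho(0)\le3C_0/2$ and $E(0)\le M_0+1$. Let $C_*$ be given by Theorem \ref{apriori} for $C_0$ and $M_0+1$. Put $M=2C_*$ and $T_0=T_M$.

Let $U^j$ be the maximal solution given by Proposition \ref{local} for the $j$th datum. Its function $\cN$ is continuous and starts at a value at most $C_*$. By Theorem \ref{apriori}, it cannot take a value in $(C_*,2C_*]$ at a time $T\le T_0$. So $\cN\le C_*$ and $1/(2C_0)\le\rho^j\le2C_0$ for as long as $U^j$ exists in $[0,T_0]$. By Proposition \ref{local}(ii), $U^j$ exists on all of $[0,T_0]$.

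For fixed $\ep$, the $U^j$ are uniformly Lipschitz in $(t,x)$ by \eqref{sup}, and the $u^j$ are bounded in $L^2(0,T_0;H^2)$. A subsequence converges uniformly, and weakly in these spaces. Its limit $U$ solves \eqref{NS}--\eqref{BC} with data $(p_0,u_0)$.

For $k\le m$, the functions $\pa_t^kU^j$ are bounded in $L^\infty(0,T_0;L^2)$. By the equations and \eqref{com1}, their time derivatives are bounded in $L^2(0,T_0;H^{-1})$. Hence $\pa_t^kU^j(t)\rightharpoonup\pa_t^kU(t)$ in $L^2$ for every $t$. Lower semicontinuity now gives \eqref{bound} with $C_1=C_*$. \qed

\section{Appendix}

We prove Proposition \ref{local}. Constants here may depend on $\ep$. Write
\[
Q_T=(0,T)\times\Om,\qquad \cA v=a(v,\cdot)\in V',\qquad \tn{f}_s=\sum_{k\le s}\|\pa_t^kf\|_{H^{s-k}} .
\]
For $s\ge2$, the norm $\tn{\cdot}_s$ is an algebra norm by the Sobolev product rule. We use the following classical facts.

\begin{enumerate}
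\item[(a)] \emph{Lions' theorem} \cite[Chapter 3]{LM}. Let $\rho_0$ be Lipschitz and bounded below, and let $T\le1$. For $v_0\in L^2$ and $G\in L^2(0,T;V')$, the problem $\rho_0\pa_tv+\ep\cA v=G$, $v(0)=v_0$, has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')\cap C([0,T];L^2)$. Its norm there is at most $C(\|v_0\|+\|G\|_{L^2V'})$.

\item[(b)] \emph{Elliptic regularity for the Lam\'e system} \cite{ADN}. Let $v\in V$ and $\cA v=G\in H^j$, where $0\le j\le m-1$. Then $\|v\|_{H^{j+2}}\le C(\|G\|_{H^j}+\|v\|)$, $-Lv=G$, and $v$ satisfies \eqref{BC}. Our boundary is regular enough for this. In a $C^{m+2}$ chart and a $C^{m+1}$ frame adapted to $\pa\Om$, the space $V$ is defined by the vanishing of one component and $a$ is a coercive form with $C^m$ coefficients, so the usual difference quotient proof applies.

\item[(c)] \emph{Transport} \cite[Chapter 3]{BCD}. Let $u\in L^2(0,T;H^{m+1}\cap V)$, $G\in L^2(0,T;H^m)$ and $q_0\in H^m$. Then $D_tq=G$, $q(0)=q_0$, has a unique solution in $C([0,T];H^m)$, bounded in terms of these norms. One extends the data to $\mathbb R^3$ and uses that the flow preserves $\Om$.

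\item[(d)] \emph{Moser's inequalities} \cite[Chapter 2]{Ma}. In $Q_T$, with $T$ in a compact subset of $(0,\infty)$ and $\pa=(\pa_t,\nabla)$,
\begin{align*}
\|fg\|_{H^s}&\le C\big(\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s}\big),\\
\|[\pa^\beta,f]g\|_{L^2}&\le C\big(\|\pa f\|_{L^\infty}\|g\|_{H^{s-1}}+\|g\|_{L^\infty}\|f\|_{H^s}\big),\qquad|\beta|\le s .
\end{align*}
Also $\|\Phi(f)\|_{H^s}\le C(1+\|f\|_{H^s})$ if $\Phi$ is smooth on a compact interval containing the range of $f$.
\end{enumerate}

Call a family $(p_k,u_k)_{0\le k\le m}$ \emph{admissible} if $p_k,u_k\in H^{m-k}$, $\min p_0>0$, $u_k\in V$ for $k<m$, and the following holds: for each $k<m$, the equations \eqref{cont} and \eqref{weak}, differentiated formally $k$ times in $t$, are satisfied when $\pa_t^iU$ is replaced by $(p_i,u_i)$. The time derivatives of data in $X^{\ep,m}_{ap}$ form an admissible family. So do the time derivatives of a solution in $\cS_T$ at any time. Part (i) of Proposition \ref{local} is therefore contained in the next lemma.

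\begin{lemma}\label{exist}
Every admissible family is the family of time derivatives at $t=0$ of a solution in $\cS_T$. Here $T>0$ depends only on $\ep$, a lower bound for $p_0$, and an upper bound for $\sum_k\|(p_k,u_k)\|_{H^{m-k}}$.
\end{lemma}

\begin{proof}
Write the momentum equation as
\[
\rho_0\pa_tu+\ep\cA u=\cF(p,u),\qquad \cF(p,u)=(\rho_0-\rho)\pa_tu-\rho u\cdot\nabla u-\nabla p .
\]
For $k<m$, let $F_k\in H^{m-1-k}$ be the formal value of $\pa_t^k\cF$ at $t=0$. Admissibility gives $\rho_0u_{k+1}+\ep\cA u_k=F_k$. Let $\mathcal B$ be the set of $F$ with
\[
\|F\|_{H^{m-1}(Q_T)}+\|\pa_t^mF\|_{L^2V'}\le1,\qquad \pa_t^kF(0)=F_k\ \text{ in }V'\quad(k<m).
\]
By weak compactness, $\mathcal B$ is closed in $L^2(0,T;V')$.

The set $\mathcal B$ is not empty for small $T$. To see this, take a positive self-adjoint operator $\Lambda$ on $L^2(\Om)$ with $D(\Lambda^j)=H^j(\Om)$ for $0\le j\le m$; see \cite[Chapter 1]{LM}. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put
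\[
F=\sum_{k<m}\frac{t^k}{k!}\chi(t\Lambda)F_k .
\]
This function has the required initial values. By the spectral theorem, $\pa_t^jF$ is bounded in $H^{m-1-j}$ for $j<m$, and $\pa_t^mF$ is bounded in $(H^1)'$, hence in $V'$. So its norm in the definition of $\mathcal B$ is at most $C\sqrt T$.

Given $F\in\mathcal B$, solve (a) with $G=\pa_t^mF$ and $v_0=u_m$. Define $u$ by $\pa_t^mu=v$ and $\pa_t^ku(0)=u_k$ for $k<m$. The relations between $u_k$ and $F_k$ show that $\rho_0\pa_tu+\ep\cA u=F$. Applying (b) for $k=m-1,\dots,0$ in turn bounds $\pa_t^ku$ in $L^2(0,T;H^{m+1-k})$. Integration in time then gives $\tn{u}_m\le C$.

Next solve $D_t\ln p=-\gamma\dv u$, $p(0)=p_0$, by (c). The equation gives the time derivatives of $p$ recursively. Thus $(p,u)\in\cS_T$, $\tn{p}_m\le C$, $p\ge1/C$, and $\pa_t^kp(0)=p_k$.

Set $F^*=\cF(p,u)$. Then $\pa_t^kF^*(0)=F_k$ for $k<m$, and $\tn{F^*}_{m-1}\le C$. Up to terms bounded in $L^2$,
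\[
\pa_t^mF^*=(\rho_0-\rho)\pa_t^{m+1}u-\rho u\cdot\nabla\pa_t^mu-\nabla\pa_t^mp .
\]
We have $\|\rho_0-\rho\|_{W^{1,\infty}}\le CT$. The last two terms are bounded in $V'$ after an integration by parts. So the norm of $F^*$ is at most $C\sqrt T$, and $F^*\in\mathcal B$ for small $T$.

For the differences $\delta$ arising from two elements of $\mathcal B$, fact (a) and the $L^2$ estimate for the transport equation give
\[
\sup_t\|(\delta p,\delta u)\|+\|\pa_t\delta u\|_{L^2V'}\le C\|\delta F\|_{L^2V'} .
\]
The same integration by parts gives
\[
\|\delta F^*\|_{V'}\le CT\|\pa_t\delta u\|_{V'}+C\|(\delta p,\delta u)\| .
\]
Thus $F\mapsto F^*$ has Lipschitz constant at most $C\sqrt T$ in $L^2(0,T;V')$. For small $T$ it has a fixed point, which yields the solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}(ii)]
Let $T^*/2\le T<T^*$. The constants below are independent of $T$. The bound on $\cN$ controls $U$ in $W^{1,\infty}(Q_T)$, by \eqref{sup}, and controls $\pa_t^ku$ in $L^2(0,T;H^1)$ for $k\le m$. Put
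\[
Y=\sum_{k\le m}\|\pa_t^ku\|_{L^2(0,T;H^{m+1-k})} .
\]
By (b) and (d), $Y\le C(1+\|U\|_{H^m(Q_T)})$. Interpolation in $x$ gives $\|u\|_{H^m(Q_T)}\le\sigma Y+C_\sigma$ for every $\sigma>0$. Therefore
\[
Y\le C\big(1+\|p\|_{H^m(Q_T)}\big).
\]
Apply $\pa^\beta$, $|\beta|\le m$, to $D_tp=-\gamma p\dv u$. By (d), $\|D_t\pa^\beta p\|_{L^2(Q_T)}\le C(1+\|p\|_{H^m(Q_T)})$. Hence \eqref{ren} gives
\[
\tn{p(T)}_m^2\le C+C\int_0^T\tn{p}_m^2\,dt .
\]
By Gronwall's inequality, $\tn{p}_m$ and $Y$ remain bounded up to $T^*$. Integration in time bounds $\|\pa_t^ku\|_{H^{m-k}}$ for $k<m$, and $\|\pa_t^mu\|\le\cN$.

Lemma \ref{exist} can therefore be applied at times close to $T^*$ with a fixed lifespan. The two solutions have the same time derivatives up to order $m$ where they meet. So they join to a solution in $\cS_{T'}$ with $T'>T^*$.
\end{proof}

\end{document}
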